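\documentclass[12pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\title{Recognizing Weinstein Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Eliashberg's problem of deciding which compact subsets of a symplectic manifold are skeleta of Weinstein neighborhoods. By splicing Liouville vector fields with Hamiltonians which vanish on the subset, we obtain a necessary and sufficient condition in terms of one function and a germ at each point. We then show that in every even dimension at least four, a Whitney stratified Lagrangian can be the skeleton of a Liouville domain without being the skeleton of any Weinstein domain. This answers a question of Eliashberg in the negative. The examples are built on the Lagrangian thickening of an index zero critical point, and their singularities determine the Liouville flow along a stratum, where it can be prescribed up to a constant factor. Finally, we give subanalytic examples which show that neither Liouville nor Weinstein skeleta can be recognized from their germs alone.
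\end{abstract}
\maketitle

\section{Introduction}

Liouville domains are compact symplectic manifolds with a vector field which expands the symplectic form and exits through the boundary. The points which never exit form the \emph{skeleton}. When the vector field is gradient-like for a Morse function, the domain is called Weinstein \cite{We,EG}, and the skeleton is a union of isotropic stable manifolds. One often wants to go in the other direction, starting with a singular Lagrangian and regarding it as the skeleton of a Weinstein neighborhood. In this paper we determine when this is possible, and we show that the singularities can prevent it for global, dynamical reasons.

Call a compact subset of a symplectic manifold a \emph{Liouville skeleton}, or a \emph{Weinstein skeleton}, if it is the skeleton of a structure of that kind on some neighborhood, compatible with the ambient symplectic form. Eliashberg observed that a union of four arcs in the plane can already fail to be a Liouville skeleton, because of its germ at one point \cite[Remark 1.2]{E}. In \cite[Problem 1.3]{E} he asked for necessary and sufficient conditions for a compact set to be (a) a Liouville skeleton and (b) a Weinstein skeleton. He asked in particular whether a Whitney stratified Liouville skeleton is always a Weinstein skeleton. We take the strata in this question to be isotropic, since otherwise McDuff's domains \cite{M}, whose skeleta are hypersurfaces, would already answer it.

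Earlier positive results concern sets with controlled singularities. Arboreal skeleta and their neighborhoods are studied in \cite{S,AGEN}. The closest work to ours is \cite{SS}, where every compact conical Lagrangian stratified subspace is shown to be a Weinstein skeleton. There is also the separate problem of whether a Liouville manifold is symplectomorphic to a Weinstein manifold, for which see the recent examples of Xu \cite{X}. Invariants of the ambient manifold play no role here, as our examples live on the standard symplectic ball.

Our method comes from Starkston's work on arborealization \cite{S}. She manipulates a skeleton by prescribing the Liouville flow along an invariant isotropic submanifold, using Hamiltonians which vanish on it, following \cite[Chapter 12]{CE}. In this way she thickens critical points to Lagrangian families of zeros, and creates new zeros which confine the flow on a Lagrangian sheet. We apply the same operation to singular isotropic sets, and proceed in two stages. The first stage uses the freedom which the operation provides, and solves part (b) of the problem.

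\begin{theorem}\label{thm:criterion}
A compact, locally connected subset $C$ of a symplectic manifold is a Weinstein skeleton if and only if there is a smooth function $\phi$ near $C$ with the following property. At each $x\in C$ there is a germ of a Liouville vector field $Z$ which preserves $C$ and for which either
\begin{enumerate}
\item $d\phi(Z)>0$ at $x$, or
\item $Z$ and $d\phi$ vanish at $x$, $d\phi(Z)\geq c\dist(\cdot,x)^2$ for some $c>0$, and the local stable manifold of $x$ lies in $C$.
\end{enumerate}
\end{theorem}

No stratification is assumed, and no relation is required between the germs at different points. The version for arbitrary compact sets is Theorem \ref{thm:glue}.

The second stage concerns the places where this freedom disappears. If every function vanishing on $C$ is critical along a stratum, then the Liouville flow on that stratum cannot be changed without moving $C$. We create such strata inside a thickened critical point, and obtain a negative answer to Eliashberg's question.

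\begin{theorem}\label{thm:disk}
For all $n\geq 2$ and $k\geq 1$ there is a compact Lagrangian disk of class $C^k$ in $\R^{2n}$, smooth away from a smooth $(n-1)$-torus and Whitney stratified, which is the skeleton of a smooth Liouville structure on a round ball, but is not a Weinstein skeleton for any symplectic form on any neighborhood.
\end{theorem}

With several Lagrangian sheets in place of one, a skeleton can record an arbitrary flow. Thus any criterion for Weinstein skeleta must include the problem of finding a Lyapunov function for a given vector field.

\begin{theorem}\label{thm:flows}
Let $N$ be a closed connected hypersurface in the open unit ball of $\R^n$, $n\geq 2$, and let $Y_N$ be a vector field on $N$. There are a Whitney stratified Lagrangian Liouville skeleton $C\subset \R^{2n}$ with $N$ as a stratum, and a constant $m>0$, such that every Liouville vector field near $C$ which preserves $C$ restricts to $Y_N/m$ on $N$. The set $C$ is a Weinstein skeleton if and only if $Y_N$ has a Morse Lyapunov function.
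\end{theorem}

The disk in Theorem \ref{thm:disk} oscillates infinitely often near its singular locus. Our last result shows that the answer remains negative for subanalytic sets, and that the global function in Theorem \ref{thm:criterion} cannot be dispensed with.

\begin{theorem}\label{thm:tame}
There are compact subanalytic Lagrangian sets $C^+,C^-\subset\R^4$, each of which agrees near each of its points with a Weinstein skeleton, such that $C^+$ is a Liouville skeleton but not a Weinstein skeleton, and $C^-$ is not a Liouville skeleton.
\end{theorem}

We do not characterize Liouville skeleta. For part (a) of the problem we only show, by means of $C^-$, that there is no local characterization. Our positive results produce Weinstein structures in the strict Morse sense. For the disk of Theorem \ref{thm:disk} and for $C^+$, with the standard symplectic form, we rule out even a continuous function which increases strictly along non-constant trajectories. These sets are therefore also counterexamples for the broader definitions of Weinstein structure in \cite{E,Ci}.

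Section \ref{s:setup} fixes conventions and proves the lemmas used in both stages. In section \ref{s:glue} we prove Theorem \ref{thm:criterion} and deduce that only the non-conical singularities of a set need to be examined. Section \ref{s:sheets} explains how to thicken a critical point, how to add Lagrangian sheets to the resulting skeleton, and why tangencies between sheets constrain the flow. The examples are assembled in section \ref{s:examples}.

\section{Technical set-up}\label{s:setup}

Here we gather definitions and a few facts about flows. Everything is $C^\infty$ unless stated otherwise.

\subsection{Liouville and Weinstein skeleta}

A vector field $Z$ on a symplectic manifold $(M,\omega)$ is \emph{Liouville} if $\lambda=\iota_Z\omega$ is a primitive of $\omega$. We write $Z^t$ for its flow. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=-dH$, so that locally every other Liouville vector field has the form $Z+X_H$.

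A \emph{Liouville domain} is a compact domain $W$ with a Liouville vector field which is outwardly transverse to $\partial W$. Its skeleton is the set of points whose forward trajectories remain in $W$. This is a compact subset of $\Int W$, invariant in both time directions. In the completion of $W$, it is the set of points with bounded forward trajectories.

A function $\phi$ is a \emph{Morse Lyapunov function} for a vector field $Z$ if $d\phi(Z)>0$ away from the zeros of $Z$, and if at each zero $x$ we have $d_x\phi=0$ and $d\phi(Z)\geq c\dist(\cdot,x)^2$ nearby, for some $c>0$. The last condition says that $\operatorname{Hess}_x\phi(v,D_xZ(v))$ is positive definite. It implies that $x$ is a non-degenerate critical point and a hyperbolic zero. A \emph{Weinstein domain} is a Liouville domain with a Morse Lyapunov function which is constant on the boundary. The stable manifold of a hyperbolic zero of a Liouville vector field is isotropic \cite[Proposition 11.9]{CE}.

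We say that a vector field on an open set $O$ \emph{preserves} a closed set $C$ if every trajectory in $O$ which meets $C$ is contained in $C$.

\begin{lemma}\label{l:recognize}
Let $C$ be compact. Suppose that on a neighborhood of $C$ there is a Liouville vector field $Z$ which preserves $C$ and has a Morse Lyapunov function $\phi$, and that $C$ contains the local stable manifold of every zero in $C$. Then $C$ is a Weinstein skeleton.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $U$ of $C$ containing no zeros outside $C$. A trajectory which stays in $U$ for all positive time converges to a zero. It therefore enters a local stable manifold, and so lies in $C$.

Let $U'\subset U$ be any compact neighborhood of $C$. We claim that points close enough to $C$ stay in $U'$ for all negative time. If not, there are $y_j\in\partial U'$ and $t_j>0$ such that $Z^t(y_j)\in U'$ for $0\leq t\leq t_j$ and $\dist(Z^{t_j}(y_j),C)\to0$. Since $C$ is invariant, $t_j\to\infty$. A limit point of the $y_j$ then stays in $U'$ for all positive time without lying in $C$, which is a contradiction. The backward limit sets of these points are invariant subsets of $U$, so they lie in $C$.

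Thus $C$ is asymptotically stable for $-Z$. By Wilson's theorem \cite{Wi}, such a set has a smooth function $\rho\geq0$ on a neighborhood, vanishing exactly on $C$, with $d\rho(Z)>0$ off $C$. For small $\varepsilon$ the set $W=\{\rho\leq\varepsilon\}\subset U$ is a Liouville domain with skeleton $C$. Let $\chi$ be a cut-off function equal to $1$ near $C$ and $0$ near $\partial W$. For large $K$, the function $K\rho+\chi\phi$ is Morse Lyapunov and constant on $\partial W$.
\end{proof}

\subsection{Vector fields preserving a closed set}

We use Bony's invariance theorem \cite{B} in the following form.

\begin{lemma}\label{l:bony}
A vector field $Z$ preserves a closed set $C$ if and only if $d_yf(Z)=0$ whenever $y\in C$ is in the domain of $Z$ and $f$ is a smooth function whose restriction to $C$ has a local maximum at $y$.
\end{lemma}

In particular, preserving $C$ is a linear condition on the values of $Z$ at the points of $C$.

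\begin{lemma}\label{l:difference}
Let $C$ be a closed set which is a countable union of isotropic submanifolds.
\begin{enumerate}
\item Every smooth map with image in $C$ pulls $\omega$ back to zero.
\item If $C$ is locally connected, then two Liouville vector fields which preserve $C$ near $x\in C$ differ near $x$ by $X_H$, where $H$ vanishes on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each submanifold is a countable union of compact sets. By Baire's theorem, every non-empty open subset of the source of the map contains a smaller one which is sent into a single isotropic submanifold. This proves (1).

Suppose that $Z$ preserves $C$ and $\gamma$ is a smooth curve in $C$. Applying (1) to $(s,t)\mapsto Z^t(\gamma(s))$ gives $\omega(Z,\gamma')=0$. Hence if two such Liouville fields differ by $X_H$ on a ball around $x$, then $H$ is constant along smooth curves in $C$. It takes only countably many values on the part of $C$ in the ball, so it is constant on a connected neighborhood of $x$ in $C$. Subtract this constant.
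\end{proof}

\subsection{Prescribing the flow on an isotropic submanifold}

On $T^*\R^k$ with $\omega=dp\wedge dq$, a vector field $Y$ on $\R^k$ determines the Liouville vector field
\begin{equation}\label{eq:lift}
Z_Y=p\,\partial_p+X_{\langle p,Y\rangle},\qquad \dot q=Y(q),\qquad \dot p=p-(DY)^Tp.
\end{equation}
It restricts to $Y$ on the zero section. If $\|DY\|\leq\frac12$, then
\begin{equation}\label{eq:repel}
Z_Y\cdot|p|^2\geq|p|^2 .
\end{equation}
In that case, if $\psi$ is a Morse Lyapunov function for $Y$, then $\psi+|p|^2$ is one for $Z_Y$, and the stable manifolds of the zeros lie in the zero section. This is the construction behind \cite[Lemma 12.8]{CE} and \cite[Section 2.5]{S}.

\section{Local models and Weinstein neighborhoods}\label{s:glue}

\subsection{Splicing local models}

\begin{definition}
Let $C$ be compact and let $\phi$ be a function defined near $x\in C$. A \emph{model} for $(C,\phi)$ at $x$ is a Liouville vector field on an open neighborhood $O$ of $x$ which preserves $C$, satisfies $d\phi(Z)>0$ on $O\setminus\{x\}$, and satisfies (1) or (2) of Theorem \ref{thm:criterion}. In case (1) the model is \emph{regular}. Two models are \emph{compatible} if near each point of $C$ in their common domain they differ by $X_H$, where $H$ vanishes on $C$.
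\end{definition}

Any germ as in Theorem \ref{thm:criterion} is represented by a model. Note that a model at $x$ restricts to a regular model at every other point of $C\cap O$.

\begin{theorem}\label{thm:glue}
A compact set $C$ is a Weinstein skeleton if and only if there are a function $\phi$ near $C$ and pairwise compatible models for $(C,\phi)$ at all points of $C$. If $C$ is locally connected and has a model at every point, then these models are automatically compatible.
\end{theorem}

\begin{proof}
The condition is necessary, since the Liouville field of a Weinstein domain restricts to a model at each point of its skeleton.

Conversely, choose finitely many of the models $Z_i$, at distinct points $x_i$, whose domains $O_i$ cover $C$. If $x_i$ is a zero of $Z_i$, delete it from every $O_j$ with $j\neq i$. Let $\chi_i$ be a partition of unity near $C$, with $\chi_i$ compactly supported in $O_i$. At each point of $C\cap O_i\cap O_j$ there is a unique germ $H_{ij}$ which vanishes on $C$ and satisfies $Z_j=Z_i+X_{H_{ij}}$. By uniqueness, $H_{ij}+H_{jk}=H_{ik}$. Along $C\cap O_i$ set
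$$G_i=\sum_j\chi_jH_{ij},\qquad Z=Z_i+X_{G_i}.$$
Since $G_i-G_k=H_{ik}$, the germ of $Z$ does not depend on $i$. So $Z$ is a Liouville vector field on a neighborhood of $C$.

The terms $H_{ij}X_{\chi_j}$ vanish on $C$, and therefore
$$Z=\sum_j\chi_jZ_j\qquad\text{at the points of }C.$$
By Lemma \ref{l:bony}, $Z$ preserves $C$. Near a zero $x_i$ of $Z_i$ we have $Z=Z_i$, and at all other points of $C$ we have $d\phi(Z)>0$. Thus $\phi$ is Morse Lyapunov for $Z$ near $C$, and Lemma \ref{l:recognize} applies.

For the last statement, by Lemma \ref{l:difference} it is enough to show that $C$ is a countable union of isotropic submanifolds. Call $y\in C$ \emph{covered} if some neighborhood of $y$ in $C$ lies in a countable union of isotropic submanifolds contained in $C$. This is an open condition. It is also invariant under the flow of any model, since that flow preserves $C$ and rescales $\omega$. Suppose that some point is not covered. Choose such a point $x$ with $\phi(x)$ maximal, and let $Z$ be a model at $x$.

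If $Z$ is regular, it moves $x$ to a point with a larger value of $\phi$, so $x$ is covered. Otherwise take a small ball of radius $r$ about $x$. Any trajectory which passes from radius $r/2$ to radius $r$ increases $\phi$ by at least some fixed $\delta>0$. Consider a point $y\in C$ within distance $r/2$ of $x$ with $\phi(y)>\phi(x)-\delta$. Either $y$ lies in the local stable manifold, or it flows to a point where $\phi>\phi(x)$ and so is covered. The local stable manifold is isotropic and contained in $C$, and countably many neighborhoods suffice to cover the points of the second kind. Again $x$ is covered, a contradiction.
\end{proof}

This proves Theorem \ref{thm:criterion}.

\subsection{Conical strata}

Along many strata the function $\phi$ can be chosen freely.

\begin{definition}
A submanifold $S\subset C$ of dimension $k$ is \emph{conical} if each of its points has a Darboux chart in $T^*\R^k\times\R^{2n-2k}$ in which $S=\R^k\times\{0\}$ and $C=\R^k\times C'$, where $C'$ is invariant under a linear Liouville vector field $E$ whose eigenvalues have positive real parts.
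\end{definition}

For example, the faces of a smooth Lagrangian submanifold with corners are conical. In this case $C'$ is an orthant in a Lagrangian subspace and $E$ is radial.

\begin{cor}\label{c:conical}
Let $C$ be compact and locally connected, and let $\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_r=C$ be closed sets such that each $\Sigma_i\setminus\Sigma_{i-1}$ is a conical submanifold. If there is a function $\phi$ near $\Sigma_0$ such that $(C,\phi)$ has a model at every point of $\Sigma_0$, then $C$ is a Weinstein skeleton.
\end{cor}

The case $\Sigma_0=\emptyset$ is a version of the existence theorem in \cite{SS}. We will need the relative statement.

\begin{proof}
By induction and Theorem \ref{thm:glue}, it suffices to extend $\phi$ so that there are also models along $S=\Sigma_1\setminus\Sigma_0$. Choose compact neighborhoods $O''\subset\Int O'$ of $\Sigma_0$ such that all points of $(C\cap O')\setminus\Sigma_0$ have regular models. Extend $\phi$ arbitrarily beyond a neighborhood of $O'$. The existence of regular models on the compact set $(C\cap O')\setminus\Int O''$ survives a $C^1$ small change of $\phi$. Make such a change, supported outside $O''$, so that $\psi=\phi|_S$ is Morse near the compact set $S\setminus\Int O'$.

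At a regular point of $\psi$, the field $Z_Y+E$ in a conical chart gives a regular model, for any constant $Y$ with $d\psi(Y)>0$. There remain finitely many critical points of $\psi$ outside $O'$. In a conical chart at such a point, choose a positive definite quadratic form $Q$ on $\R^{2n-2k}$ for which $dQ(E)$ is positive definite. Without changing $\phi|_S$ or $\phi|_{O'}$, alter $\phi$ so that it equals $\psi(q)+|p|^2+Q$ near the point. For $Y=\varepsilon\nabla\psi$ with $\varepsilon$ small, \eqref{eq:repel} shows that $Z_Y+E$ gives a model there, with local stable manifold in $S$.
\end{proof}

\section{Thickened critical points and Lagrangian sheets}\label{s:sheets}

\subsection{Flows on a thickened critical point}

Let $D\subset\R^n$ be the closed unit ball, which we also view inside the zero section of $T^*\R^n=\R^{2n}$. Fix $Y_*=h(|q|)\,q$, where $h$ vanishes on $[0,1]$, is positive on $(1,\infty)$, and equals $1$ on $[2,\infty)$. For large $m$, the Liouville field $Z_{Y_*/m}$ vanishes exactly on $D$ and has skeleton $D$. This is Starkston's Lagrangian thickening of an index zero critical point \cite[Section 3.1]{S}. Any sufficiently slow flow can be inserted into its disk of zeros.

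Call a vector field $Y_0$ on $\R^n$ \emph{admissible} if it agrees with $Y_*$ outside a compact subset of $\Int D$. From now on $Y=Y_0/m$, where $Y_0$ is admissible and the integer $m$ is large enough that $\|DY\|\leq\frac12$.

\begin{prop}\label{p:graph}
Let $u$ be a $C^2$ function with compact support in $\Int D$ such that $V=u-du(Y)$ is smooth. Then $Z=Z_Y+X_V$ is complete and outwardly transverse to all large spheres in $\R^{2n}$. Its skeleton is the graph of $du$ over $D$.
\end{prop}

\begin{proof}
The field $Z$ has linear growth, so it is complete. For some constant $K$,
$$\tfrac12 Z\cdot(|q|^2+|p|^2)\geq \tfrac1m|q|^2+\tfrac12|p|^2-K(1+|p|),$$
which gives the transversality. Put $P=p-du(q)$. Since $dV=du-(DY)^Tdu-(D^2u)Y$, along a trajectory we have
\begin{equation}\label{eq:P}
\dot P=p-(DY)^Tp-dV-(D^2u)Y=P-(DY)^TP.
\end{equation}
So $|P|$ grows exponentially unless it vanishes identically. Finally, the forward trajectory of $q$ under $Y$ is bounded exactly when $q\in D$.
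\end{proof}

The computation \eqref{eq:P} also shows that if $u$ is a locally defined solution of $du(Y_0)=mu$, then $Z_Y$ is tangent to the graph of $du$. We call such a graph a \emph{sheet}. The Liouville form of $Z_Y$ vanishes on every sheet.

\subsection{Adding sheets to the skeleton}

Points of a sheet off the zero section escape to infinity. To make part of a sheet belong to the skeleton, we stop the flow along a cross-section. The following is a simple form of the localization in \cite[Section 4.1]{S}. For Weinstein domains it also follows from the construction of the skeleton of a Weinstein pair in \cite[Section 2]{E}.

\begin{prop}\label{p:stop}
Let $(M^{2n},\lambda,Z)$ be the completion of a Liouville domain. Let $\tilde\Lambda\subset M\setminus\Skel(Z)$ be an $(n-1)$-dimensional submanifold on which $\lambda$ vanishes and to which $Z$ is nowhere tangent. Let $\Lambda\subset\tilde\Lambda$ be a compact subset which meets each trajectory at most once. Then there is a compactly supported function $G$ such that
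$$\Skel(Z+X_G)=\Skel(Z)\cup\bigcup_{t\leq0}Z^t(\Lambda).$$
\end{prop}

\begin{proof}
The complement of $\Skel(Z)$ is the symplectization of the contact boundary. After shrinking $\tilde\Lambda$ around $\Lambda$, it projects to an embedded Legendrian. We can therefore write $M\setminus\Skel(Z)=\R_\sigma\times B$ with $\lambda=e^\sigma\alpha$ and $\tilde\Lambda\subset\{0\}\times B$. By the Legendrian neighborhood theorem for contact forms \cite{G}, $\tilde\Lambda$ has a neighborhood $U\subset B$ identified with a neighborhood of the zero section in $J^1\tilde\Lambda$, on which $\alpha=dz+\eta\,d\xi$. The functions $p_\sigma=-e^\sigma z$ and $p_\xi=e^\sigma\eta$ identify $\R\times U$ with an open subset of $T^*(\R\times\tilde\Lambda)$, and there
$$\lambda=p_\sigma d\sigma+p_\xi d\xi-dp_\sigma,\qquad Z=p\,\partial_p+X_{p_\sigma}.$$

Choose compactly supported functions $f_1:\R\to[0,1]$ and $f_2:\tilde\Lambda\to[0,1]$ which equal $1$ exactly at $0$ and on $\Lambda$ respectively, with $|f_1'|\leq\frac14$. Choose a metric on $\tilde\Lambda$ so large that $|df_2|\leq\frac14$. Then $f=f_1f_2$ satisfies $|df|\leq\frac12$ in the product metric. Set
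$$G=-\chi(|p|)\,f\,p_\sigma,$$
where the cut-off function $\chi$ equals $1$ near $0$ and has such small support that $G$ is compactly supported in $\R\times U$. Both $p_\sigma$ and $\chi(|p|)$ Poisson commute with $|p|^2$. Hence
$$(Z+X_G)\cdot|p|^2\geq 2|p|^2-2|p_\sigma|\,|df|\,|p|\geq|p|^2 .$$

Trajectories outside $\R\times U$ are unchanged. A trajectory inside it with $p\neq0$ eventually leaves the support of $G$ for good, and then escapes to infinity. On $\{p=0\}$ the new field is $(1-f)\partial_\sigma$, whose forward trajectories are bounded exactly on $(-\infty,0]\times\Lambda$.
\end{proof}

\subsection{Tangencies between sheets}

When several sheets come together with high order tangency, a function vanishing on all of them is very degenerate at the limit. The local effect of tangencies on primitives of $\omega$ is what drives \cite[Remark 1.2]{E}, and it is studied systematically in \cite{DJZ}. We need the following elementary estimate.

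\begin{lemma}\label{l:tangent}
Let $x$ be a local coordinate function on $\R^n$ which vanishes at $q_0$, and let $L\geq0$. Suppose that for $q$ near $q_0$ with $x>0$ we are given linear maps $\Xi_q:\R^r\to T_q^*\R^n$ of norm $O(x^{m-L})$, with right inverses of norm $O(x^{-m-L})$. Let $A\subset\R^r$ be a finite set on which no non-zero polynomial of degree at most $k$ vanishes. If $m>(2k+1)L+k$ and a smooth function $H$ vanishes at all points $(q,\Xi_qc)$ with $c\in A$, then the $k$-jet of $H$ at $(q_0,0)$ is zero.
\end{lemma}

\begin{proof}
Let $T_q$ be the Taylor polynomial of degree $k$ of $H(q,\cdot)$ at $p=0$. On $A$, the polynomial $T_q\circ\Xi_q$ is $O(x^{(k+1)(m-L)})$. By the hypothesis on $A$, the same bound holds for its coefficients. Composing with the right inverse shows that the coefficients of $T_q$ are
$$O\bigl(x^{(k+1)(m-L)-k(m+L)}\bigr)=O\bigl(x^{m-(2k+1)L}\bigr)=o(x^k)$$
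for $x>0$. These coefficients are smooth functions of $q$, so their $k$-jets at $q_0$ vanish.
\end{proof}

\section{Skeleta which determine their flow}\label{s:examples}

\subsection{A Lagrangian disk}

Normally hyperbolic invariant manifolds of smooth flows are in general only finitely differentiable \cite{F}. In our first example, the loss of derivatives records a periodic motion.

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Embed a torus $N=(\R/2\pi\Z)^{n-1}$ in $\Int D$, with coordinates $(\theta_1,\dots,\theta_{n-1},x)$ on a collar $N\times[-2,2]$. Choose an admissible $Y_0$ which equals $\partial_{\theta_1}+x\partial_x$ on the collar, and take $m\geq k+3$ large. Let $\beta(x)$ equal $1$ for $x\leq\frac12$ and $0$ for $x\geq1$. Define
$$u=\beta(x)\,x^m\sin(\theta_1-\log x)\quad\text{for }0<x\leq 2,$$
and $u=0$ elsewhere. Then $u$ is of class $C^{m-1}$, and $V=u-du(Y)$ is smooth because it vanishes near $N$. By Proposition \ref{p:graph}, the graph $C$ of $du$ over $D$ is the skeleton of a Liouville structure on a ball.

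The disk $C$ is of class $C^{m-2}$, and $N$ is exactly the set of points where it is not $C^\infty$. Stratify $C$ by $N$, $\partial D$ and the components of their complement. The Whitney conditions are invariant under $C^1$ changes of coordinates, and in suitable $C^1$ charts these strata are open subsets of linear subspaces and half-spaces. So this is a Whitney stratification.

Let $\omega'$ be any symplectic form near $C$ for which the smooth part of $C$ is isotropic. By Lemma \ref{l:difference}(1), this holds whenever $C$ is a Weinstein skeleton for $\omega'$. Let $Z'$ be a Liouville field for $\omega'$ which preserves $C$. Its flow preserves the non-smooth locus $N$. We will show that $Z'$ has no zero on $N$. No continuous function can then increase strictly along all non-constant trajectories, as one sees at its maximum on $N$, and the theorem follows.

Use the cotangent coordinates $(q,p)$ induced by the collar, and write
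$$\iota_{Z'}\omega'=\sum_iA_i\,dq_i+\sum_jB_j\,dp_j .$$
This form vanishes on the smooth part of $C$. In particular $A_i(q,0)=0$ for $x\leq0$, so $A_i(q,0)$ vanishes to infinite order along $N$. Let $b$ and $b'$ be the coefficients of $dp_x$ and $dp_{\theta_1}$ at $p=0$, and let $M_i=\partial A_i/\partial p_x$ at $p=0$. Then along the zero section
\begin{equation}\label{eq:pairing}
\omega'(\partial_{p_x},\partial_{q_i})=M_i-\partial_{q_i}b .
\end{equation}
Put $t=\theta_1-\log x$ and $v(t)=m\sin t-\cos t$. For small $x>0$,
$$u_x=x^{m-1}v,\qquad u_{xx}=x^{m-2}\bigl((m-1)v-\dot v\bigr),\qquad u_{x\theta_1}=x^{m-1}\dot v,$$
while $u_{\theta_1}$ and $u_{\theta_1\theta_1}$ are $O(x^m)$. Expand the identity $A_i(q,du)+\sum_jB_j(q,du)u_{ij}=0$ in powers of $p$. The terms of higher order are $O(x^{2m-3})$, so
\begin{equation}\label{eq:expand}
M_iu_x+b\,u_{xi}+b'u_{\theta_1i}=O(x^m).
\end{equation}

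The functions $v$ and $\dot v$ are periodic and linearly independent, so a combination of them which tends to zero as $x\to0$ must have zero coefficients. Take $q_i=x$ in \eqref{eq:expand}. The terms of order $x^{m-2}$ show that $b=0$ on $N$. Now suppose that $Z'$ vanishes at $z\in N$, so that $b'(z)=0$. Approaching $z$ in the $x$ direction, the terms of order $x^{m-1}$ give
$$M_x(z)\,v+\partial_xb(z)\bigl((m-1)v-\dot v\bigr)=0 .$$
Hence $\partial_xb(z)=M_x(z)=0$. For $q_i=\theta_j$, the terms of order $x^{m-1}$ give $M_{\theta_j}(z)=0$, and $\partial_{\theta_j}b(z)=0$ because $b$ vanishes on $N$.

By \eqref{eq:pairing}, the vector $\partial_{p_x}$ is $\omega'$-orthogonal to $T_z\R^n$. But $T_z\R^n$ is Lagrangian for $\omega'$, being a limit of tangent spaces to $C$ from the side $x<0$, and it does not contain $\partial_{p_x}$. This is a contradiction.
\end{proof}

\subsection{Arbitrary flows}

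\begin{proof}[Proof of Theorem \ref{thm:flows}]
Choose a collar $N\times[-2,2]\subset\Int D$ with coordinates $(\theta,x)$, and an admissible $Y_0$ equal to $Y_N+x\partial_x$ on it. On $N$ define $w_0=1$ and $w_j=3j+q_j$ for $j=1,\dots,n$, where $q_j$ are the Euclidean coordinates. Then $0<w_0<w_1<\dots<w_n$, and the pairs $(w_j,dw_j)$ span $\R\oplus T^*_\theta N$ at every $\theta$. For $x>0$ put
$$F(\theta,x)=\bigl(Y_N^{-\log x}(\theta),x\bigr),\qquad u_j=(x^mw_j)\circ F .$$
Since $F_*Y_0=x\partial_x$, we have $du_j(Y_0)=mu_j$. The differentials
$$d(x^mw_j)=mx^{m-1}w_j\,dx+x^mdw_j$$
are non-zero and pairwise distinct at each point. So the graphs of the $du_j$ are disjoint sheets which miss the zero section. Apply Proposition \ref{p:stop} to $Z_Y$, taking $\Lambda=\tilde\Lambda$ to be the part of these sheets over $\{x=1\}$. We obtain the Liouville skeleton
$$C=D\cup\bigcup_{j=0}^n\operatorname{graph}\bigl(du_j|_{\{0<x\leq1\}}\bigr).$$

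By Gr\"onwall's inequality, the first two derivatives of $F$ and $F^{-1}$ are bounded by a fixed power of $1/x$. Hence there is a constant $L$, independent of $m$, such that the first two derivatives of $u_j$ are $O(x^{m-L})$, and such that $\Xi_q(c)=\sum_jc_j\,d_qu_j$ has a right inverse of norm $O(x^{-m-L})$. Take $m>3L+1$. Each sheet, together with $N$, then forms a $C^1$ manifold with boundary. As before it follows that $C$ is Whitney stratified by $N$, $\partial D$, the components of $\Lambda$, and the components of their complement.

Let $Z'$ be a Liouville field which preserves $C$. The field $Z_Y$ also preserves $C$ near $N$. By Lemma \ref{l:difference}, near each point of $N$ we have $Z'=Z_Y+X_H$ with $H|_C=0$. Apply Lemma \ref{l:tangent} with $k=1$, and with $A$ consisting of $0$ and the standard basis of $\R^{n+1}$. It shows that $dH=0$ on $N$, so $Z'|_N=Y_N/m$.

In particular, a Morse Lyapunov function for $Z'$ restricts to one for $Y_N$. Conversely, suppose that $\psi$ is a Morse Lyapunov function for $Y_N$. Then $Z_Y$ gives a model for $(C,\psi+x^2+|p|^2)$ at every point of $N$. Since $C\setminus N$ is a smooth Lagrangian with boundary, Corollary \ref{c:conical} shows that $C$ is a Weinstein skeleton.
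\end{proof}

\subsection{Subanalytic examples}

To avoid oscillation, we replace the periodic motion by a cycle of saddle connections. Each connection receives its own family of sheets, which follows it for a finite time and then turns away from the cycle.

\begin{theorem1}[\textbf{\ref{thm:tame}}]
There are compact subanalytic Lagrangian sets $C^+,C^-\subset\R^4$, each of which agrees near each of its points with a Weinstein skeleton, such that $C^+$ is a Liouville skeleton but not a Weinstein skeleton, and $C^-$ is not a Liouville skeleton.
\end{theorem1}

\begin{proof}
\emph{The planar flow.} For $i\in\Z/4$, take copies $Q_i$ and $P_i$ of
\begin{align*}
Q&=\{|x|\leq1,\ |y|\leq1,\ |xy|\leq\tfrac12\}, & Y_0&=-2x\partial_x+y\partial_y,\\
P&=\{|a|\leq1,\ |b|\leq\tfrac12\}, & Y_0&=2a\partial_a+b\partial_b .
\end{align*}
Glue the end $\{y=1\}$ of $Q_i$ to the end $\{x=1\}$ of $Q_{i+1}$, with transition map $(x,y)\mapsto(y^{-2},xy^3)$. This map preserves $Y_0$, the orientation, and the function $I=xy$. Glue the end $\{x=-1\}$ of $Q_i$ to the side $\{a=1\}$ of $P_i$, with transition map $(a,b)=(-1/x,y)$, which also preserves $Y_0$. The result is an annulus, lying in a slightly larger real analytic surface, with a vector field $Y_0$.

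There is a saddle $s_i\in Q_i$ and a source $r_i\in P_i$. One trajectory $e_i$ runs from $s_i$ to $s_{i+1}$, leaving along the positive $y$-axis and arriving along the positive $x$-axis. Another trajectory $e_i'$ runs from $r_i$ to $s_i$. Let $\Gamma$ be the cycle $\bigcup_i\overline{e_i}$, and let $\Gamma_i=\overline{e_i'}\cup\overline{e_i}$.

Embed the annulus in $\Int D\subset\R^2$ so that the quadrants $\{x,y>0\}$ of the $Q_i$ lie in the open disk $\Omega$ bounded by $\Gamma$. By analytic approximation \cite{Gr}, we can take the embedding to be real analytic. Extend $Y_0$ to an admissible vector field, and take $m>22$ large.

\emph{The sheets.} Let $R_i$ be the union of the backward trajectories of the arc
$$\gamma_i=\{y=-1,\ 0\leq x\leq\tfrac1{81}\}\subset Q_{i+1}.$$
The trajectory through $x=0$ converges to $s_{i+1}$. Since $xy^2$ is constant along trajectories in each $Q_j$, the others cross the quadrant $\{x>0,y<0\}$ of $Q_{i+1}$ and the quadrant $\{x<0,y>0\}$ of $Q_i$, and then converge to $r_i$ in $P_i$. The sets $R_i$ are pairwise disjoint and miss $\overline\Omega$ and every $\Gamma_j$. Moreover $\overline{R_i}=R_i\cup\Gamma_i$, and $\overline{R_0}\cap\overline{R_2}=\emptyset$.

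Through the transition maps, the coordinates $(x,y)$ of $Q_{i+1}$ extend to local coordinates along $R_i\cup e_i$, given by rational functions in each chart. In these coordinates set
$$u_1=y^m,\qquad u_2=xy^{m+2},\qquad \Xi(c)=c_1\,du_1+c_2\,du_2 .$$
Both functions satisfy $du(Y_0)=mu$, and $\Xi$ is invertible on $R_i$ because $y<0$ there. Let $A=\{0,1,2,3,4\}^2$, and let $\mathcal L_i$ be the union of the graphs of $\Xi(c)$ over $R_i$, for $c\in A\setminus\{0\}$. These sheets are disjoint from each other and from the zero section. By \eqref{eq:repel}, $\overline{\mathcal L_i}=\mathcal L_i\cup\Gamma_i$. Define
$$C^+=D\cup\bigcup_i\mathcal L_i,\qquad C^-=C^+\setminus\Omega .$$
Each $\mathcal L_i$ is semialgebraic in the analytic charts, so $C^\pm$ are compact subanalytic sets. In particular they are Whitney stratified and locally connected, and each is the closure of a Lagrangian submanifold. Proposition \ref{p:stop}, applied to $Z_Y$ and the parts of the sheets over the arcs $\gamma_i$, shows that $C^+$ is a Liouville skeleton.

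\emph{Both sets are locally Weinstein skeleta.} For $j\in\{0,2\}$ let $C_j^\pm=C^\pm\setminus\mathcal L_j$. Since $\overline{\mathcal L_0}$ and $\overline{\mathcal L_2}$ are disjoint, $C^\pm$ agrees near each point with $C_0^\pm$ or with $C_2^\pm$. So it suffices to show that $C_j^\pm$ is a Weinstein skeleton.

The set $\Sigma=\bigcup_{i\neq j}\Gamma_i$ is a tree, and $C_j^\pm\setminus\Sigma$ is a smooth Lagrangian with corners. Because $\Sigma$ is a tree, there is a function $\psi$ near it in $\R^2$ which has $d\psi(Y)>0$ along the open edges, and which equals, up to additive constants, $y^2-x^2$ near each saddle and $a^2+b^2$ near each source. The field $Z_Y$ preserves $C_j^\pm$ near $\Sigma$. The local stable manifolds of the saddles lie on the $x$-axes, which are contained in $C_j^\pm$. Thus $Z_Y$ gives models for $(C_j^\pm,\psi+|p|^2)$ along $\Sigma$, and Corollary \ref{c:conical} applies.

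\emph{The flow near the cycle is determined.} Let $Z'$ be a Liouville field which preserves $C^+$ or $C^-$. By Lemma \ref{l:difference}, near each point of $e_i$ we have $Z'=Z_Y+X_H$, with $H$ vanishing on that set. Near such a point $R_i$ is the half-neighborhood $\{y<0\}$, and
$$\|\Xi\|=O(|y|^{m-1}),\qquad \|\Xi^{-1}\|=O(|y|^{-m-2}).$$
Lemma \ref{l:tangent}, with $k=4$ and $L=2$, shows that the $4$-jet of $H$ vanishes along $e_i$. By continuity the $3$-jet of $Z'-Z_Y$ vanishes on all of $\Gamma$, so
\begin{equation}\label{eq:close}
|Z'-Z_Y|=O\bigl(\dist(\cdot,\Gamma)^4\bigr).
\end{equation}
In particular $\Gamma$ is a cycle of trajectories of $Z'$, and no continuous function increases strictly along each of them. Hence $C^+$ is not a Weinstein skeleton.

\emph{The set $C^-$ is not a Liouville skeleton.} Suppose that $C^-$ is the skeleton of $(W,Z')$. We find another trajectory which stays in $W$ by Wa\.zewski's method \cite{Wa}. For small $\varepsilon$, let $\Theta\subset W$ be the set of points $(q,p)$ with $q$ in one of the quadrants $\{x,y>0\}$ and
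$$0<I(q)\leq\varepsilon,\qquad |p|\leq I(q).$$
Since $\min(x,y)\leq\sqrt I$, the distance to $\Gamma$ is $O(\sqrt I)$ on $\Theta$. By \eqref{eq:close}, $|Z'-Z_Y|=O(I^2)$ there. We also have $Z_Y\cdot I=-I/m$. Together with \eqref{eq:repel}, this gives, for small $\varepsilon$,
$$-2I/m\leq Z'\cdot I<0\ \text{ on }\Theta,\qquad Z'\cdot(|p|-I)>0\ \text{ where }|p|=I .$$
So a trajectory can leave $\Theta$ in forward time only through $\{|p|=I\}$, which it crosses transversally.

Fix $q_0$ under $\Theta$, and consider the disk $\{q_0\}\times\{|p|\leq I(q_0)\}$. If every trajectory from this disk left $\Theta$, the value of $p/|p|$ at the exit point would define a continuous map from the disk to the circle which has degree one on the boundary. This is impossible, so some forward trajectory stays in $\Theta$. It belongs to the skeleton of $(W,Z')$, but it lies over $\Omega$, where $C^-$ has no points.
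\end{proof}

\begin{remark}
There are examples like $C^+$ in every dimension $2n\geq4$. For $n>2$, let $D'\subset\R^{2n-4}$ be the unit Lagrangian disk. It is a Liouville skeleton by Proposition \ref{p:graph} and a Weinstein skeleton by Corollary \ref{c:conical}. Taking products, $C^+\times D'$ is a subanalytic Liouville skeleton which is locally a Weinstein skeleton.

Suppose that a Liouville field $Z'$ preserves $C^+\times D'$. Lemma \ref{l:difference}, followed by Lemma \ref{l:tangent} on each slice, shows that the $\R^4$ component of $Z'$ equals $Z_Y$ along $\Gamma\times D'$. By uniqueness for ordinary differential equations, the flow of $Z'$ preserves $\Gamma\times D'$ and covers the flow of $Y$ on $\Gamma$. If $\phi$ were a Lyapunov function, then $q\mapsto\max\phi|_{\{q\}\times D'}$ would be a continuous function on $\Gamma$ which increases strictly along every $e_i$. So $C^+\times D'$ is not a Weinstein skeleton.
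\end{remark}

\begin{thebibliography}{AGEN}

\bibitem[AGEN]{AGEN} D. \'Alvarez-Gavela, Y. Eliashberg and D. Nadler, \emph{Positive arborealization of polarized Weinstein manifolds}, arXiv:2011.08962.

\bibitem[B]{B} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem[Ci]{Ci} K. Cieliebak, \emph{A note on gradient-like vector fields}, arXiv:2406.02985.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[DJZ]{DJZ} W. Domitrz, S. Janeczko and M. Zhitomirskii, \emph{Symplectic singularities of varieties: the method of algebraic restrictions}, J. Reine Angew. Math. \textbf{618} (2008), 197--235.

\bibitem[E]{E} Y. Eliashberg, \emph{Weinstein manifolds revisited}, Proc. Sympos. Pure Math. \textbf{99} (2018), 59--82; arXiv:1707.03442.

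\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991), 135--162.

\bibitem[F]{F} N. Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. \textbf{21} (1971), 193--226.

\bibitem[G]{G} H. Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gr]{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem[M]{M} D. McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. \textbf{103} (1991), 651--671.

\bibitem[S]{S} L. Starkston, \emph{Arboreal singularities in Weinstein skeleta}, Selecta Math. \textbf{24} (2018), 4105--4140; arXiv:1707.03446.

\bibitem[SS]{SS} \emph{Stratified subspaces as Lagrangian skeleta}, preprint (2026), arXiv:2612.38627.

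\bibitem[Wa]{Wa} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\bibitem[We]{We} A. Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.

\bibitem[Wi]{Wi} F. W. Wilson, \emph{Smoothing derivatives of functions and applications}, Trans. Amer. Math. Soc. \textbf{139} (1969), 413--428.

\bibitem[X]{X} S. Xu, \emph{Fake Weinstein manifolds exist}, preprint (2026), arXiv:2612.36635.

\end{thebibliography}

\end{document}
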